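# Multi-component Two-dimensional Long Wave–Short Wave Resonance Interaction Equations: A Rigorous Derivation and Regular Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-component two-dimensional long wave–short wave resonance interaction equations are derived, with error bounds, from coupled nonlinear Schrödinger equations with one dark channel. The bounds hold on the full resonant time scale, for profiles of any size, and without integrability. No spatial decay is needed for Gevrey profiles of order less than 2, and this threshold is sharp for stability. Every nonsingular Wronskian soliton solution is shown to approximate an exact solution of the Schrödinger system.

## 1. Introduction

Long wave–short wave resonance interaction (LSRI) occurs when the group velocity of a wave packet matches the phase velocity of a long wave [1, 2]. A two-dimensional form arises in two-layer fluids [3]. Extending an argument of Kivshar [4], Ohta, Maruno and Oikawa [5] formally obtained a two-component version from three coupled nonlinear Schrödinger (NLS) equations, and gave its Wronskian solutions. These were later extended to Gram determinants with any number of components and arbitrary signs [6, 7], with regularity examined for small soliton numbers.

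To our knowledge, none of these solitons has been proved to describe a solution of the NLS system from which the model came. Long-wave limits have been justified for a single NLS equation [8, 9, 10], and the Whitham limit for coupled NLS equations [11], but these limits contain no resonant short waves. The closest result is that of Colin and Lannes [12], who derived LSRI equations for hyperbolic systems and proved stability for systems of Maxwell–Bloch type. The present problem has two obstacles: line solitons do not decay, and the resonant coupling loses half a derivative.

In this paper, we turn the derivation of [5] into a theorem, for any number of channels and arbitrary coefficients (Theorem 1). We then determine which bright solitons are nonsingular and show that all nonsingular Wronskian solutions approximate NLS solutions (Proposition 2 and Corollary 3). Finally, we show that the regularity threshold in Theorem 1 is sharp (Proposition 4). The proofs are in the Appendix.

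## 2. Derivation

Consider a dark channel $B$ and bright channels $A_1,\dots,A_n$ obeying

$$iB_t+\tfrac12(B_{xx}+B_{yy})=\Big(|B|^2-1+\sum_j g_j|A_j|^2\Big)B, \tag{2.1}$$

$$i(\partial_t+\partial_x+v_j\partial_y)A_j+Q_j(\partial_x,\partial_y)A_j=\Big(b_j(|B|^2-1)+\sum_l\gamma_{jl}|A_l|^2\Big)A_j . \tag{2.2}$$

Here $Q_j(\partial_x,\partial_y)=\alpha_j\partial_x^2+\alpha_j'\partial_x\partial_y+\alpha_j''\partial_y^2$, and all coefficients are arbitrary real numbers.

If the dark channel of [5] has definite dispersion and is defocusing, its equation takes the form (2.1) after a shear in $y$, scalings, a frequency shift and possibly complex conjugation. The sound speed is then 1. In (2.2) the group velocities along $x$ are also 1, which is the resonance condition. When $\alpha_j\neq0$ it can be arranged by a carrier wave $e^{i\kappa x}$. (In [5] these velocities are neglected, which leaves an uncancelled large term in the frame of the sound wave.)

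Let $\delta=\epsilon^{1/2}$, where $\epsilon$ is the small parameter of [5], and put

$$X=\delta(x-t),\qquad Y=\delta^2y,\qquad T=\delta^2t,\qquad \nabla=(\partial_X,\delta\partial_Y).$$

Following Grenier [13], we use a complex amplitude $a$ and a real phase $\vartheta$:

$$A_j=\delta^{3/2}\psi_j,\qquad B=(1+\tfrac12\delta^2a)e^{i\delta\vartheta},\qquad U=\nabla\vartheta. \tag{2.3}$$

Then $|B|^2-1=\delta^2\rho$ with $\rho=\operatorname{Re}a+\frac14\delta^2|a|^2$. Write $I(\psi)=\sum_jg_j|\psi_j|^2$, and let the phase obey

$$\vartheta_T-\delta^{-1}\vartheta_X=-\delta^{-1}\rho-\tfrac12\delta|U|^2-I(\psi). \tag{2.4}$$

Substitution shows that (2.1)–(2.2) hold if $V=(a,U,\psi)$ solves

$$\begin{aligned}
a_T+\delta^{-1}(\nabla\cdot U-a_X)-\tfrac i2\nabla^2a&=-\delta\,(U\cdot\nabla a+\tfrac12a\nabla\cdot U),\\
U_T+\delta^{-1}(\nabla\operatorname{Re}a-U_X)&=-\nabla\big(I(\psi)+\tfrac14\delta|a|^2+\tfrac12\delta|U|^2\big),\\
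(\partial_T+v_j\partial_Y-iQ_j(\nabla))\psi_j&=-i\Big(b_j\rho+\delta\sum_l\gamma_{jl}|\psi_l|^2\Big)\psi_j .
\end{aligned} \tag{2.5}$$

Conversely, suppose that $V$ solves (2.5) and $U(0)=\nabla\vartheta(0)$. Define $\vartheta$ by (2.4). Then $(\partial_T-\delta^{-1}\partial_X)(\nabla\vartheta-U)=0$, so (2.3) gives a solution of (2.1)–(2.2).

The terms of order $\delta^{-1}$ cancel when $a\approx L$ and $U\approx(L,\delta P)$, with $L$ and $P$ real. With $\psi\approx S$, the next order gives the LSRI equations

$$i(\partial_T+v_j\partial_Y)S_j+\alpha_j\partial_X^2S_j=b_jLS_j,\qquad 2L_T+I(S)_X=0, \tag{2.6}$$

together with

$$P_X=L_Y,\qquad 2P_T+I(S)_Y=0. \tag{2.7}$$

The field $P$ is the transverse derivative of the phase, which is neglected in [5]. It does not act on $S$ or $L$.

**Profiles.** Fix any $T_0>0$, and write $\langle X\rangle=(1+X^2)^{1/2}$. A *profile* is a classical solution $W=(S,L,P)$ of (2.6)–(2.7) on $\mathbb R^2\times[0,T_0]$ that satisfies one of the following conditions, uniformly in $T$.

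- **(G)** For some $1\le s<2$, we have $\|\partial_X^p\partial_Y^qW\|_\infty\le C^{p+1}(p!)^s$ for all $p\ge0$ and $q\le6$.
- **(D)** All $\alpha_j\ne0$, and the spatial derivatives of order at most 6 satisfy $\|\partial^\beta W\|_\infty+\|\langle X\rangle\partial^\beta S\|_\infty\le C$.

Thus (G) asks for no decay, while (D) asks for finite smoothness and for decay of the short waves in $X$ only. We fix $\theta\in(\frac12,\frac1s)$ in case (G), and $\theta=0$ in case (D).

**Initial data.** Choose a real even $\Phi\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\mathbb Z^2}\Phi(\xi-k)=1$. Let $\Box_k$ be the Fourier multiplier $\Phi(\xi-k)$ in $(X,Y)$, and let $\Pi=\sum_{|k|\le\delta^{-1/2}}\Box_k$. With $J=\Pi I(S)$, the approximate solution $V^\flat$ is

$$a^\flat=\Pi L-\tfrac12\delta(J+i\Pi L_X),\qquad U^\flat=(\Pi L,\ \delta\Pi P),\qquad\psi^\flat=\Pi S. \tag{2.8}$$

By (2.7), $U^\flat$ is a gradient.

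We write a perturbation of $V$ as $E=(Z,r)$. Here $Z$ collects the four real components of $(a,U)$, and $r$ is the perturbation of $\psi$. Put

$$w_z=\big(1+\delta^2(X-z_1)^2+(Y-z_2)^2\big)^{-1},\qquad \|f\|=\sup_{z\in\mathbb R^2}\|w_zf\|_{L^2},$$

$$\mu_k=\delta^{1/2}|k|+|k_1|^\theta,\qquad d_k=(1+|k_1|)^{1/2},\qquad T_1=T_0+1,$$

$$\|E\|_{\delta,\theta}=\sum_ke^{T_1\mu_k}\big(\|\Box_kZ\|+d_k\|\Box_kr\|\big).$$

**Theorem 1.** *Let $W$ be a profile and put $\eta=\delta^{1/2}$. There are constants $\delta_0,c_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, and let $E_0$ be a perturbation whose $U$-component is a gradient. Assume that $\|E_0\|_{\delta,\theta}\le c_0$ in case (G), or that $\|E_0\|_{\delta,\theta}\le c_0\delta^{1/4}$ in case (D).*

*Then the solution of (2.1)–(2.2) with data $V^\flat(0)+E_0$ exists for $0\le t\le T_0/\delta^2$. It is unique among solutions with bounded spatial derivatives of all orders. Throughout this time interval,*

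$$\sum_j\big\|\delta^{-3/2}A_j-S_j\big\|_\infty+\big\|\delta^{-2}(|B|^2-1)-L\big\|_\infty\le C\big(\eta+\|E_0\|_{\delta,\theta}\big). \tag{2.9}$$

*One may take $\eta=\delta$ in each of the following cases.*

1. *The assumed bounds on the derivatives of $W$ also hold in the norm $\sup_{Y_0}\|\cdot\|_{L^2(\mathbb R\times[Y_0,Y_0+1])}$.*
2. *$W$ and $E_0$ are $2\pi$-periodic in $X$. In this case $w_z$ is replaced by $\delta^{1/2}w_z$.*

Neither $W$ nor $T_0$ has to be small. The channels may have different velocities $v_j$ and dispersions $\alpha_j$, so the theorem is not restricted to the integrable case.

## 3. Soliton Solutions

Take $\alpha_j=b_j=-1$, $v_j=1$ and $g_j=-4\sigma_j$, with $\sigma_j=\pm1$. Then (2.6) is the integrable system

$$i(\partial_T+\partial_Y)S_j-\partial_X^2S_j+LS_j=0,\qquad L_T=2\sum_j\sigma_j(|S_j|^2)_X. \tag{3.1}$$

The equations of [5] are the case $n=2$, $\sigma_1=\sigma_2=1$.

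**Bright $N$-soliton solutions.** Let $p_i,q_i,c_{ij}$ be complex numbers, where $1\le i\le N$ and $1\le j\le n$. Assume that the $p_i$ are distinct, and that $p_i+p_l^*\neq0$ and $q_i+q_l^*\ne0$ for all $i,l$. Put

$$\varphi_i=e^{p_iX-ip_i^2Y},\qquad \zeta_i=q_i(T-Y),\qquad(\chi_j)_i=c_{ij}e^{\zeta_i},$$

$$\Gamma_{il}=\frac{\sum_j\sigma_jc_{ij}c_{lj}^*}{q_i+q_l^*},\qquad M_{il}=\frac{\varphi_i\varphi_l^*}{p_i+p_l^*}+\Gamma_{il}e^{\zeta_i+\zeta_l^*}.$$

The Gram solutions of [6, 7], completed by the field $P$, are

$$S_j=-\chi_j^\dagger M^{-1}\varphi,\qquad L=-2\partial_X^2\log\det M,\qquad P=-2\partial_X\partial_Y\log\det M. \tag{3.2}$$

Let $\Gamma_+$ and $\Gamma_-$ be the principal submatrices of $\Gamma$ on the indices with $\operatorname{Re}p_i>0$ and $\operatorname{Re}p_i<0$, respectively.

**Proposition 2.** *(a) The function $\det M$ has no real zero if and only if $\Gamma_+\ge0$ and $\Gamma_-\le0$. Otherwise it has a zero on every line on which $Y$ and $T$ are constant.*

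*(b) If $\Gamma_+>0$ and $\Gamma_-<0$, then (3.2) satisfies (G) with $s=1$, and also condition 1 of Theorem 1.*

A definiteness condition of this type is known for potentials of the nonstationary Schrödinger operator [14].

**Wronskian solutions.** As observed in [6], the Wronskians of [5] are the solutions (3.2) in which each soliton belongs to one channel, so that each row of $(c_{ij})$ has exactly one nonzero entry. The signs $\epsilon_i$ and $\delta_i$ of [5] are taken to be $\sigma_1$ and $\sigma_2$. The correspondence is checked in Appendix B.

In this case $\Gamma$ splits into Cauchy matrices, and the $q_i$ within each channel are distinct. By Proposition 2(a), the solution is nonsingular exactly when

$$\sigma_j\operatorname{Re}p_i\operatorname{Re}q_i>0\quad\text{for every soliton } i \text{ of channel } j. \tag{3.3}$$

In the parameters of [5] the inequality is reversed. Under (3.3) the matrices $\Gamma_\pm$ are automatically definite, so Theorem 1 gives the following.

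**Corollary 3.** *Take any nonsingular Wronskian soliton solution or, more generally, any solution (3.2) with $\Gamma_+>0$ and $\Gamma_-<0$. Let $T_0$, $\alpha_j'$, $\alpha_j''$ and $\gamma_{jl}$ be arbitrary. For all small $\epsilon$, equations (2.1)–(2.2) have an exact solution with*

$$A_j=\epsilon^{3/4}\big(S_j+O(\epsilon^{1/2})\big),\qquad |B|^2=1+\epsilon\big(L+O(\epsilon^{1/2})\big),$$

*uniformly for $(x,y)\in\mathbb R^2$ and $0\le t\le T_0/\epsilon$.*

**Breathers and sharpness.** Equations (3.1) also have determinant solutions on a plane wave background (see, for example, [15]). Among them are breathers with wave number $\nu$ and growth rate about $\sqrt{2\nu}$. A similar high-frequency instability was found for Zakharov equations by Colin and Métivier [16]. We use these breathers to show that $\theta>\frac12$ in case (G) cannot be replaced by any $\theta<\frac12$.

**Proposition 4.** *Take the coefficients of (3.1) with $n=1$ and $\sigma_1=1$. Take the profile $S=1$, $L=P=0$, with $T_0=1$, and let $0\le\theta<\frac12$. There are sequences $\delta_\nu\to0$ and $T_\nu\to0$, and perturbations $E_0^\nu$ that are $2\pi$-periodic in $X$, such that $\|E_0^\nu\|_{\delta_\nu,\theta}\to0$ in the periodic norm, while the corresponding solutions of (2.1)–(2.2) satisfy*

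$$\delta_\nu^{-2}\big\||B|^2-1\big\|_\infty\to\infty\qquad\text{at }T=T_\nu .$$

## 4. Concluding Remarks

We have proved that the multi-component two-dimensional LSRI equations govern the coupled NLS system on the time scale $1/\epsilon$. In particular, the soliton interactions found in [5], including the V-shaped and breather-type patterns, occur in exact NLS solutions up to an error $O(\epsilon^{1/2})$ relative to the wave amplitudes.

The theorem assumes that the profile exists on $[0,T_0]$. Its NLS data are smoothed by $\Pi$, and the allowed perturbations are analytic in a strip whose width, of order $\delta^{1/2}$, shrinks to zero. We have not treated perturbations that are merely in a Sobolev space, nor the endpoint $s=2$. We also do not know whether the rate $\delta^{1/2}$ for general non-decaying profiles is optimal.

## Appendix A. Proof of Theorem 1

We combine three known devices: unit frequency blocks [17], a decreasing radius of regularity (as in [11]), and local smoothing against a loss of derivatives (as in [18]). Below, $K\ge1$ is a large parameter. Constants $C$ are independent of $\delta$, $k$, $z$ and $K$. We write $w=w_z$ and $\langle k\rangle=1+|k|$.

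**Step 1. Weights and blocks.** We have $|\nabla w|\le C\delta w$ and $|w_Y|\le Cw$. A translation by $z'$ changes each of $w$ and $\langle X\rangle^{\pm1}w$ by at most a factor $C(1+|z'|)^3$. Convolution with a Schwartz function is therefore bounded in the corresponding weighted $L^2$ norms. In particular, $\Box_k$ is bounded uniformly in $k$, and a function $f$ with spectrum in $k+[-1,1]^2$ satisfies

$$\|w(\partial_X-ik_1)f\|_2+\|w(\partial_Y-ik_2)f\|_2\le C\|wf\|_2,\qquad\|f\|_\infty\le C\|f\|. \tag{A.1}$$

In the periodic case the second inequality remains true, because the weight is at least $c\delta^{1/2}$ on about $1/\delta$ periods.

Since $\Box_k(f^*)=(\Box_{-k}f)^*$, complex conjugation preserves all the norms summed over $k$ below.

**Step 2. The residual.** Define

$$[f]_m=\sum_k\langle k\rangle^me^{T_1|k_1|^\theta}\sup_T\|\Box_kf\|_\infty ,$$

and define $[f]_m'$ in the same way with $\|\cdot\|$ in place of $\|\cdot\|_\infty$.

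Condition (D) gives $\|\Box_kW\|_\infty\le C\langle k\rangle^{-6}$. Condition (G) gives $\|\Box_kW\|_\infty\le C(1+|k_2|)^{-6}e^{-c|k_1|^{1/s}}$. In general $\|f\|\le C\delta^{-1/2}\|f\|_\infty$. In case 1, $\|f\|$ is bounded by the strip norm, and in case 2 by $C\|f\|_\infty$. Hence

$$[W]_3\le C,\qquad[W]_3'\le C\eta/\delta .$$

Subadditivity of $|k_1|^\theta$ and the definition of $\Pi$ give

$$[fg]_m'\le C[f]_m[g]_m',\qquad[(1-\Pi)f]_m'\le C\delta[f]_{m+2}'. \tag{A.2}$$

Insert (2.8) into (2.5), and subtract the right sides from the left sides. Using (2.6)–(2.7) and omitting the sign $\flat$, we obtain the residuals

$$\begin{aligned}
R_a&=\delta\big\{\Pi P_Y-\tfrac12J_T+\tfrac i4J_{XX}-\tfrac i2\delta\Pi L_{YY}+\tfrac i4\nabla^2(J+i\Pi L_X)+U\cdot\nabla a+\tfrac12a\nabla\cdot U\big\},\\
R_U&=\nabla\big\{I(\Pi S)-\Pi I(S)+\tfrac14\delta|a|^2+\tfrac12\delta|U|^2\big\},\\
R_j&=-i\big(Q_j(\nabla)-\alpha_j\partial_X^2\big)\Pi S_j+ib_j\big(\rho\,\Pi S_j-\Pi(LS_j)\big)+i\delta\sum_l\gamma_{jl}|\Pi S_l|^2\Pi S_j .
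\end{aligned}$$

By (2.6), $J_T$ involves at most two spatial derivatives of $S$. Each term above either contains a factor $\delta$ or is a truncation error covered by (A.2). Therefore

$$[R_a]_0'+[R_U]_0'+\sum_j[R_j]_1'\le C\eta. \tag{A.3}$$

Put $e_k(T)=e^{(T_1-T)\mu_k}$. The spectra of $V^\flat$ and of the residuals lie in $|k|\le C\delta^{-1/2}$, where $e_k\le Ce^{T_1|k_1|^\theta}$. Hence

$$\sum_k\langle k\rangle^2\sup_Te_k\|\Box_kV^\flat\|_\infty\le C. \tag{A.4}$$

In case (D) we also have

$$\sum_k\langle k\rangle s_k\le C,\qquad s_k=\sup_Te_k\|\langle X\rangle\Box_k\psi^\flat\|_\infty .$$

**Step 3. The linear estimate.** Put $\Lambda_k=K+\mu_k$ and $m_k=e^{-KT}e_k$, so that $\dot m_k=-\Lambda_km_k$. Define

$$|f|_{k,p}=\sup_z\|m_kw_zf\|_{L^p(0,T_0;L^2)},\qquad N_k(f)=|f|_{k,\infty}+\Lambda_k^{1/2}|f|_{k,2},$$

$$\|E\|_*=\sum_k\big\{N_k(\Box_kZ)+d_kN_k(\Box_kr)\big\}+\sum_kd_k^2\,|\langle X\rangle^{-1}\Box_kr|_{k,2}.$$

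The last sum is included only in case (D). We work in the Banach space of those $E$ with $\|E\|_*<\infty$ whose blocks are continuous from $[0,T_0]$ to $L^\infty$. In case 2 we also require periodicity.

Consider the linear system whose left sides are those of (2.5). Let $F$ be the source for $Z$, and $G+G'$ the source for $r$, with $G'=0$ in case (G). On each block the propagator is convolution with a Schwartz kernel, so the system can be solved block by block. We claim that, for large $K$ and small $\delta$,

$$\|E\|_*\le C\|E(0)\|_{\delta,\theta}+C\sum_k\Big\{\Lambda_k^{-1/2}\big(|\Box_kF|_{k,2}+d_k|\Box_kG|_{k,2}\big)+|\langle X\rangle\Box_kG'|_{k,2}\Big\}. \tag{A.5}$$

The spatial operator is skew-symmetric. Thus, for a block $f$ of $Z$ or $r$, it contributes to $\frac d{dT}\|wf\|_2^2$ only through derivatives of $w$.

The first-order terms $\delta^{-1}\nabla$ and $v_j\partial_Y$ contribute at most $C\|wf\|_2^2$. By (A.1), the second-order terms contribute at most $C\delta\langle k\rangle\|wf\|_2^2$. Since $C(1+\delta\langle k\rangle)\le\Lambda_k$, a block with source $H$ satisfies

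$$\frac d{dT}\|m_kwf\|_2^2+\Lambda_k\|m_kwf\|_2^2\le2m_k^2\,|(wf,wH)|.$$

Integration and the Cauchy–Schwarz inequality prove (A.5) in case (G). They also prove the part concerning $Z$ in case (D).

For a block $f$ of $r_j$ in case (D), replace $w^2$ by $qw^2$, where

$$q=2-\operatorname{sgn}(\alpha_jk_1)\arctan X .$$

This function is bounded above and below by positive constants. The only new term that is not $O\big((1+\delta\langle k\rangle)\|wf\|_2^2\big)$ is

$$2\alpha_j\int q_Xw^2\operatorname{Im}(f^*f_X)=-2|\alpha_jk_1|\,\|\langle X\rangle^{-1}wf\|_2^2+O(\|wf\|_2^2),$$

where we used (A.1). The left side of the energy inequality therefore gains the term $c\,d_k^2\|m_k\langle X\rangle^{-1}wf\|_2^2$. Pairing $\langle X\rangle^{-1}f$ with $\langle X\rangle\Box_kG'$ completes the proof of (A.5).

**Step 4. The nonlinear terms.** The error $E=V-V^\flat$ solves the linear system of Step 3. Its source is the difference of the right sides of (2.5) at $V^\flat+E$ and at $V^\flat$, minus the residual. Let $\mathcal T(E)$ be the solution with this source and with initial value $E_0$. By (A.3) and (A.5),

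$$\|\mathcal T(0)\|_*\le C(\eta+\|E_0\|_{\delta,\theta}). \tag{A.6}$$

Let $\|E\|_*,\|E'\|_*\le R$, and put $R'=e^{KT_0}R$. The source of $\mathcal T(E)-\mathcal T(E')$ is a sum of products of two or three factors. One factor comes from $E-E'$, and the others from $V^\flat$, $E$ or $E'$. Factors that do not come from $V^\flat$ will be called *error factors*.

Decompose the factors into blocks with indices $k^{(i)}$. Their product contributes only to the boundedly many blocks $k=\sum_ik^{(i)}+O(1)$. For any one of the input indices $\kappa$,

$$e_k\Lambda_k^{-1/2}\le C\Lambda_\kappa^{-1/2}\prod_ie_{k^{(i)}}. \tag{A.7}$$

To see this, use the subadditivity of $\mu$ to choose $C_0$ such that $h=\sum_i\mu_{k^{(i)}}+C_0-\mu_k\ge\sum_i\mu_{k^{(i)}}-\mu_k$ is nonnegative, with $C_0\geq0$. Since $T_1-T\ge1$, we have $e_k\le Ce^{-h}\prod_ie_{k^{(i)}}$. Also $\Lambda_\kappa\le\Lambda_k(1+h)$. These two bounds give (A.7).

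Choose $\kappa$ to be the index of an error factor $f$ for which $\mu$ is largest among the error factors. Measure $f$ in $|\cdot|_{\kappa,2}$ and the other factors in $L^\infty$. Then

$$\Lambda_k^{-1/2}|\Box_k(\text{product})|_{k,2}\le C\Lambda_\kappa^{-1}N_\kappa(\Box_\kappa f)\prod_{\text{other factors }g}\sup_Te_{k^{(i)}}\|\Box_{k^{(i)}}g\|_\infty. \tag{A.8}$$

The factors from $V^\flat$ are summable by (A.4), with two powers of $\langle k^{(i)}\rangle$ to spare. By (A.1), the remaining error factors are summable at the cost of $Ce^{KT_0}$ times their $*$-norm, including the weight $d$ on components of $r$.

It remains to compare the gain $\Lambda_\kappa^{-1}$ in (A.8) with the *loss* of each term. The loss is the cost of its derivative, multiplied by $d_k$ in the short-wave equations, and divided by the weights $d$ of those error factors that are components of $r$. We ignore the spare powers carried by $V^\flat$. There are four types of term.

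(a) *Terms with an explicit factor $\delta$*, including $\delta\partial_YI$. Each costs at most one derivative. Since $\Lambda_k\ge\delta^{1/2}\langle k\rangle$, the loss is at most $C\delta^{1/2}\Lambda_\kappa$.

(b) *The terms $(\operatorname{Re}a^\flat)\,r$.* The loss is at most $C\le CK^{-1}\Lambda_\kappa$.

(c) *Terms of the form $\partial_X(r^*r')$ or $Zr$.* For input indices $k'$ and $k''$, we have $d_k^2\le C(d_{k'}^2+d_{k''}^2)$ and $d_k\le Cd_{k'}d_{k''}$. So the loss is at most $C\max(d_{k'},d_{k''})$. This is bounded by $C\Omega\Lambda_\kappa$, where $\Omega=1$ in case (G) and $\Omega=\delta^{-1/4}$ in case (D).

(d) *The resonant terms $\partial_X(\psi^{\flat*}r)$ and $\psi^\flat Z$.* The loss is at most $Cd_\kappa$. In case (G),

$$d_\kappa\le C\Lambda_\kappa^{1/(2\theta)}\le CK^{-\tau}\Lambda_\kappa,\qquad \tau=1-\frac1{2\theta}>0 .$$

In case (D) we estimate these two terms directly instead of using (A.8), and place the second in $G'$:

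$$\Lambda_k^{-1/2}|\Box_k\partial_X(\Box_{k'}\psi^{\flat*}\,\Box_\kappa r)|_{k,2}\le CK^{-1/2}\langle k'\rangle s_{-k'}\,d_\kappa^2\,|\langle X\rangle^{-1}\Box_\kappa r|_{\kappa,2},$$

$$|\langle X\rangle\Box_k(\Box_{k'}\psi^\flat\,\Box_\kappa Z)|_{k,2}\le CK^{-1/2}s_{k'}N_\kappa(\Box_\kappa Z).$$

In this case put $\tau=\frac12$.

Summing over all blocks and using (A.5), we obtain

$$\|\mathcal T(E)-\mathcal T(E')\|_*\le C\big(K^{-\tau}+\delta^{1/2}(1+R')^2+\Omega R'\big)\|E-E'\|_* . \tag{A.9}$$

**Step 5. Conclusion.** Fix $K$ so that $CK^{-\tau}\le\frac14$, and let $R$ be twice the right side of (A.6). From now on constants may depend on $K$.

Since $\Omega\eta\le\delta^{1/4}$, the constant in (A.9) is at most $\frac12$ when $\delta_0$ and $c_0$ are small. Thus $\mathcal T$ is a contraction of the ball of radius $R$, and it has a fixed point $E$.

Since $e_k\ge e^{\delta^{1/2}|k|}$, all spatial derivatives of $E$ are bounded. Hence $V^\flat+E$ is a classical solution of (2.5). Moreover $\|E\|_\infty\le CR$, and $V^\flat$ differs from $(L,(L,0),S)$ by $O(\delta)$ in $L^\infty$. This proves (2.9).

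For uniqueness, fix $\delta$ and let $D$ be the difference of two solutions of (2.1)–(2.2) with the same data and bounded derivatives. For $\ell\ge1$ put

$$y_m=\sup_t\sum_{|\beta|\le m}\big\|(1+(x^2+y^2)/\ell^2)^{-1}\partial^\beta D\big\|_2 .$$

The weighted energy estimate and Gronwall's inequality give $y_m\le C_m\ell^{-1}y_{m+1}$. Since $y_2\le C\ell$, we get $y_0\le C/\ell$. Letting $\ell\to\infty$ shows that $D=0$. ∎

## Appendix B. Proofs for Section 3

**The binary Darboux formula.** We recall this standard construction in the form needed here. Let $\mathcal D=i(\partial_T+\partial_Y)$, and let $S_j^0$ be real constants. Suppose that vectors $\varphi,\chi_j$ and a Hermitian matrix $M$ satisfy

$$\mathcal D\varphi=\varphi_{XX},\qquad\varphi_T=\sum_j\sigma_jS_j^0\chi_j,\qquad\partial_X\chi_j=S_j^0\varphi,\qquad\mathcal D\chi_j=S_j^0\varphi_X,$$

$$M_X=\varphi\varphi^\dagger,\qquad M_T=\sum_j\sigma_j\chi_j\chi_j^\dagger,\qquad\mathcal DM=\varphi_X\varphi^\dagger-\varphi\varphi_X^\dagger. \tag{B.1}$$

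Put $u=M^{-1}\varphi$ and $h=\varphi^\dagger u=\partial_X\log\det M$, and define

$$S_j=S_j^0-\chi_j^\dagger u,\qquad L=-2h_X,\qquad P=-2h_Y .$$

Differentiating $Mu=\varphi$ gives $M(\mathcal Du-u_{XX})=2h_X\varphi$. Hence $u$ is annihilated by $\mathcal H=\mathcal D-\partial_X^2+L$. It follows that $\mathcal H(\chi_j^\dagger u)=-2S_j^0h_X=\mathcal HS_j^0$, so $\mathcal HS_j=0$. Also

$$h_T=\sum_j\sigma_j\big((S_j^0)^2-|S_j|^2\big).$$

Thus (3.1) and (2.7) hold wherever $M$ is invertible. The choice $S_j^0=0$ gives (3.2).

**Proof of Proposition 2(a).** Put $\varepsilon_i=\varphi_ie^{-\zeta_i}$, $\mathcal E=\operatorname{diag}(\varepsilon_i)$ and $\mathcal C_{il}=1/(p_i+p_l^*)$. Then $M$ is congruent, by a diagonal matrix independent of $X$, to

$$M'=\Gamma+\mathcal E\mathcal C\mathcal E^\dagger .$$

The matrices $\mathcal C_+$ and $-\mathcal C_-$ are Gram matrices of distinct exponentials on a half-line, so they are positive definite. Let $N_\pm$ be their sizes, and let $\mathcal J=\operatorname{diag}(\operatorname{sgn}\operatorname{Re}p_i)$. For any Hermitian matrix $H$ and any vector $z$,

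$$\operatorname{Re}z^\dagger\mathcal JHz=z_+^\dagger H_+z_+-z_-^\dagger H_-z_- . \tag{B.2}$$

If $\Gamma_+\ge0$ and $\Gamma_-\le0$, then $M_+'>0$ and $M_-'<0$. By (B.2), $M'$ is invertible.

Conversely, suppose that $M'$ is invertible for all $X$ at some fixed $(Y,T)$. Its inertia is then independent of $X$. Divide each row with $|\varepsilon_i|\to\infty$ by $\varepsilon_i$, and the corresponding column by $\varepsilon_i^*$. The resulting matrices tend to $\operatorname{diag}(\mathcal C_+,\Gamma_-)$ as $X\to+\infty$, and to $\operatorname{diag}(\Gamma_+,\mathcal C_-)$ as $X\to-\infty$.

So $M'$ has at least $N_+$ positive and at least $N_-$ negative eigenvalues. A negative eigenvalue of $\Gamma_+$, or a positive eigenvalue of $\Gamma_-$, would raise the total above $N$. This is impossible. ∎

**Proof of Proposition 2(b).** Fix a real point, and let $\mathcal I=\{i:|\varepsilon_i|>1\}$ at that point. Let $\Delta$ be the diagonal matrix with entries $\varepsilon_i^{-1}$ on $\mathcal I$ and 1 elsewhere. Put $H=\Delta M'\Delta^\dagger$.

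The entries of $H$ are uniformly bounded. The assumptions give $H_+\ge c$ and $H_-\le-c$ uniformly, so $\|H^{-1}\|\le1/c$ by (B.2). Continue $\varepsilon_i$ and $\varepsilon_i^*$ holomorphically in $(X,Y)$, keeping $\mathcal I$ fixed. Then $H$ and $H^{-1}$ remain uniformly bounded on a bidisc whose radius does not depend on the point.

With $c_j=(c_{ij})_i$ and $\mathbf 1=(1,\dots,1)^{\mathsf T}$, we have

$$S_j=-(\Delta c_j)^\dagger H^{-1}\Delta\mathcal E\mathbf 1,\qquad (L,P)=-2(\partial_X^2,\partial_X\partial_Y)\log\det H .$$

Let $\omega=\max_i\min(|\varepsilon_i|,|\varepsilon_i|^{-1})$ at the chosen point. On the bidisc,

$$H=\operatorname{diag}(\mathcal C_{\mathcal I\mathcal I},\Gamma_{\mathcal I^c\mathcal I^c})+O(\omega),$$

and the constant matrix is invertible by (B.2). Moreover, $\Delta c_j$ is $O(\omega)$ on $\mathcal I$, and $\Delta\mathcal E\mathbf 1$ is $O(\omega)$ on $\mathcal I^c$.

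Hence $W=O(\omega)$ on a smaller bidisc, and Cauchy's estimates give

$$|\partial_X^p\partial_Y^qW|\le C^{p+q+1}p!\,q!\,\omega .$$

Each $\log|\varepsilon_i|$ is affine in $X$ with the nonzero slope $\operatorname{Re}p_i$. So $\omega$ is bounded and square integrable in $X$, uniformly in $Y$ and $T$. ∎

**The Wronskians.** In this paragraph $p_i,q_i,\xi_i,\eta_i$ denote the wave numbers and phases of [5], with the two channels merged into one list. Let $a_i$ and $a_i'$ be the constants of [5] in the two rows belonging to soliton $i$.

By Cramer's rule, the short wave in channel $j$ is, up to sign, the top coefficient of a polynomial $\kappa_j$. These polynomials, together with a monic polynomial $\pi$ whose degree is the total number of solitons, solve

$$e^{\xi_i}\pi(p_i)=a_ie^{\eta_i}\kappa_j(q_i),\qquad e^{-\xi_i^*}\pi(-p_i^*)=a_i'e^{-\eta_i^*}\kappa_j(-q_i^*)$$

for each $i$ in channel $j$. The degree of $\kappa_j$ is less than the number of solitons in that channel.

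Put $y_i=e^{\eta_i}\kappa_j(q_i)/\prod_{l\ne i}(q_l-q_i)$, where the product runs over channel $j$. Lagrange interpolation of $\pi$ and $\kappa_j$ reduces the equations to

$$\sigma_j\sum_{l\in\text{channel }j}\frac{e^{-\eta_i^*-\eta_l}}{q_i^*+q_l}\,y_l-\sum_l\frac{e^{-\xi_i^*-\xi_l}}{p_i^*+p_l}\,y_l=\pm e^{-\xi_i^*}.$$

This is $My=\pm\varphi$, with parameters $(-p_i^*,q_i^*)$ in (3.2). The top coefficient of $\kappa_j$ is $\pm\chi_j^\dagger y$. The same elimination shows that the Wronskian $f$ of [5] equals $\det M$ times a nonzero constant and the exponential of a linear function.

**Proof of Proposition 4.** For a large integer $\nu$, define $p>0$ by $2p^2(p^2+\nu^2)=\nu$. Then $p\sim(2\nu)^{-1/2}$. Put $p_1=p$ and $p_2=p-i\nu$, and let

$$\phi_l=p_lX-(ip_l^2+p_l^{-1})Y+p_l^{-1}T+\text{const},\qquad l=1,2 .$$

The scalars

$$\varphi=\sum_le^{\phi_l},\qquad\chi=\sum_l\frac{e^{\phi_l}}{p_l},\qquad M=\sum_{l,m}\frac{e^{\phi_l+\phi_m^*}}{p_l+p_m^*}$$

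satisfy the conditions of the Darboux formula with $S^0=1$.

By the choice of $p$, the modulus of $\Xi=e^{\phi_1-\phi_2}$ is independent of $X$ and $Y$. Its wave numbers are $\nu$ in $X$ and $O(\nu^2)$ in $Y$. Fix $\theta'\in(\theta,\frac12)$, put $T_\nu=\nu^{\theta'-1/2}$, and choose the constants so that

$$|\Xi|=e^{2p\nu(T-T_\nu)} .$$

With $\beta=2p/(2p+i\nu)$ and $f=1+|\Xi|^2+2\operatorname{Re}(\beta\Xi)$, the solution is

$$S=1-\frac{2(1+\Xi)(\Xi^*+p/p_2^*)}{f},\qquad(L,P)=-2(\partial_X^2,\partial_X\partial_Y)\log f .$$

Since $|\beta|<1$, this is a periodic analytic profile satisfying (G). Its limit as $\Xi\to0$ is $S=-p_2/p_2^*$, $L=P=0$. We multiply $S$ by a constant phase to make this limit equal to 1.

At $T=T_\nu$ we have $|\Xi|=1$, and therefore

$$\max L=\frac{2\nu^2|\beta|}{1+|\beta|}\sim2\sqrt{2\nu}. \tag{B.3}$$

At $T=0$ we have $|\Xi|\le e^{-\nu^{\theta'}}$. Regard $\Xi$ and $\Xi^*$ as independent variables. Then $W$ and $I(S)$ are holomorphic and $O(\nu^3)$ for $|\Xi|,|\Xi^*|\le\frac14$. Their Taylor terms of degree $m$ have wave numbers $O(m\nu)$ in $X$ and $O(m\nu^2)$ in $Y$.

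Let $E_0^\nu$ be the difference at $T=0$ between the approximations (2.8) for this breather and for the constant profile. On its spectrum, $e^{T_1\delta^{1/2}|k|}\le C$. Hence, uniformly in $\delta$,

$$\|E_0^\nu\|_{\delta,\theta}\le C\nu^5\sum_{m\ge1}m^24^m\exp\big(C(m\nu)^\theta-m\nu^{\theta'}\big)\longrightarrow0\qquad(\nu\to\infty).$$

For each fixed $\nu$, apply Theorem 1 to the breather itself, with zero perturbation and any exponent in $(\frac12,1)$. Choose $\delta_\nu\le1/\nu$ so small that the right side of (2.9) is at most 1. The resulting NLS solution has exactly the data of the constant profile perturbed by $E_0^\nu$, and (B.3) gives the asserted divergence. ∎

## References

1. N. Yajima and M. Oikawa, *Prog. Theor. Phys.* **56** (1976) 1719.
2. D. J. Benney, *Stud. Appl. Math.* **56** (1977) 81.
3. M. Oikawa, M. Okamura and M. Funakoshi, *J. Phys. Soc. Japan* **58** (1989) 4416.
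4. Yu. S. Kivshar, *Opt. Lett.* **17** (1992) 1322.
5. Y. Ohta, K. Maruno and M. Oikawa, *J. Phys. A* **40** (2007) 7659; arXiv:nlin/0702051.
6. T. Kanna, M. Vijayajayanthi, K. Sakkaravarthi and M. Lakshmanan, *J. Phys. A* **42** (2009) 115103; arXiv:0810.2868.
7. K. Sakkaravarthi, T. Kanna, M. Vijayajayanthi and M. Lakshmanan, *Phys. Rev. E* **90** (2014) 052912; arXiv:1412.3201.
8. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, *Int. Math. Res. Not.* (2009) 2700.
9. D. Chiron and F. Rousset, *SIAM J. Math. Anal.* **42** (2010) 64; arXiv:0810.3868.
10. G. Schneider and N. Thorin, A unified Sobolev framework for long-wave limits of the Gross–Pitaevskii equation, arXiv:2611.24536.
11. T. J. Bridges, A. Kostianko and G. Schneider, A proof of validity for multiphase Whitham modulation theory, arXiv:2003.10732.
12. T. Colin and D. Lannes, *Duke Math. J.* **107** (2001) 351.
13. E. Grenier, *Proc. Amer. Math. Soc.* **126** (1998) 523.
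14. M. Boiti, F. Pempinelli, A. K. Pogrebkov and B. Prinari, *Proc. Steklov Inst. Math.* **226** (1999) 42.
15. J. Chen, Y. Chen, B.-F. Feng and K. Maruno, *J. Phys. Soc. Japan* **84** (2015) 034002.
16. T. Colin and G. Métivier, Instabilities in Zakharov equations for laser propagation in a plasma, in *Phase Space Analysis of Partial Differential Equations* (Birkhäuser, 2006).
17. B. Wang and H. Hudzik, *J. Differential Equations* **232** (2007) 36.
18. F. Linares, G. Ponce and J.-C. Saut, *Bull. Braz. Math. Soc.* **36** (2005) 1.
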